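\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title{A short proof of the verification theorems\\ for long-term robust utility maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knispel showed that an ergodic Bellman equation determines the growth rate of robust power utility in a stochastic factor model, together with an optimal strategy and a worst-case model. We give an elementary proof under the same assumptions. It consists of adding an exponentially decaying multiple of $y^2$ to the solution of the equation and applying It\^o's formula under the reference measure. No duality theorem and no Girsanov transformation is needed. The proof determines the finite-horizon values up to bounded factors.
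\end{abstract}

\section{Introduction}

An investor who cannot single out one probabilistic model of the market may assess a payoff $X$ by its smallest expected utility in a class $\mathcal Q$ of models,
\[
\inf_{Q\in\mathcal Q}E_Q[u(X)].
\]
Such preferences were axiomatized by Gilboa and Schmeidler \cite{GS}. For power utility $u(x)=x^\lambda/\lambda$, $\lambda\in(0,1)$, the utility of the wealth $X_T^\pi$ typically grows exponentially in $T$. The long-term problem is then to
\begin{equation}\label{eq:problem}
\text{maximize }\ \limsup_{T\uparrow\infty}\frac1T\ln\inf_{Q\in\mathcal Q}E_Q[(X_T^\pi)^\lambda]\ \text{ over all strategies }\pi .
\end{equation}
For a single model this is a problem of risk-sensitive control (see, e.g., \cite{BP,FS}).

Knispel \cite{K} solved \eqref{eq:problem} for a factor model whose drifts are subject to affine perturbations. His main results, Theorems 4.1 and 4.2 in \cite{K}, derive the optimal rate and a saddle point from a suitable solution $(\tL,\varphi)$ of an \emph{ergodic Bellman equation} (EBE). The proof starts from the duality theory of Schied and Wu \cite{SW}. It bounds the dual value from below by means of a localization lemma of Schied \cite{S}, three successive changes of measure, a reverse H\"older inequality and moment estimates that are uniform in time. Further changes of measure give the upper bound and the optimality of the strategy. A direct approach through differential games is conjectured to be feasible in \cite{K}, Remark 4.2.

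Other verification arguments are known in neighboring settings. Guasoni and Robertson \cite{GR} treat a single model. They enclose the value between a primal and a dual bound, using only H\"older's inequality, and then compare the bounds with the help of a tightness condition under an auxiliary measure. Li, Li and Liang \cite{LLL} treat the robust problem as a game by means of ergodic BSDEs, for a bounded market price of risk and bounded perturbations. Biswas and Saha \cite{BS} study ergodic risk-sensitive games with compact action spaces. These results do not cover the setting of \cite{K}, where the market price of risk, the perturbations and the strategies may all be unbounded.

Our purpose is to prove both theorems of \cite{K} by one short computation. The obstacle to a direct argument is an unbounded terminal factor $e^{\varphi(Y_T)}$, where $Y$ denotes the factor process. Instead of estimating it, we replace $\varphi$ by
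\[
\psi(t,y)=\varphi(y)+\alpha e^{-c(T-t)}y^2 .
\]
The two ergodicity assumptions of \cite{K} are bounds on first derivatives of Hamiltonians that are quadratic in the gradient. Taylor's formula therefore shows that the replacement costs only a constant. A negative $\alpha$ gives the lower bounds, and a small positive $\alpha$ gives the upper bound. The lower bound for the value is achieved by an explicit strategy, and this makes the duality theorem unnecessary.

Several ingredients are borrowed. The combination of weak duality with an exact formula for the dual candidate follows \cite{GR}. The pointwise saddle-point argument appears in \cite{K} and \cite{LLL}. Time-dependent barriers and Lyapunov functions are familiar in the large-time analysis of viscous Hamilton--Jacobi equations (see, e.g., \cite{BQR,IS,RX}). What we add is the observation that the barrier above does all the work under the assumptions of \cite{K}. No result of these papers is used without proof.

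Section~\ref{sec:model} describes the model. Section~\ref{sec:dp} introduces the EBE, and Section~\ref{sec:ver} proves the two theorems. The example in Section~\ref{sec:ex} shows that the first theorem cannot be obtained by verifying the stationary strategy. The Appendix recalls the martingale criterion that underlies the definition of the model.

\section{The model and the optimization problem}\label{sec:model}

We adopt the setting of \cite{K}. Let $W=(W^1,W^2)$ be a Wiener process on its canonical space $(\Omega,\mathcal F,(\mathcal F_t),Q_0)$, and write $E$ for $E_{Q_0}$. The bond, the stock and the factor satisfy
\[
dS^0_t=S^0_t\,r(Y_t)\,dt,\qquad dS^1_t=S^1_t\bigl(m(Y_t)\,dt+\sigma\,dW^1_t\bigr),\qquad dY_t=g(Y_t)\,dt+\rho\,dW_t,
\]
with $S^0_0=1$, $Y_0=y_0$ and $\rho=(\rho_1,\rho_2)$. We put $\theta:=(m-r)/\sigma$.

\begin{assumption}\label{as:model}
We have $g_y,m_y\in C^1_b(\R)$, $r\in C^2_b(\R)$, $\inf r>0$, $\sigma>0$ and $\|\rho\|>0$.
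\end{assumption}

This assumption is in force throughout. Call a progressively measurable process $\gamma$ \emph{linearly bounded} if $\|\gamma_t\|\le\mathrm{const}\,(1+|Y_t|)$. The stochastic exponential of such a process satisfies
\begin{equation}\label{eq:benes}
E\Bigl[\cE\Bigl(\int_0^\cdot\gamma_t\,dW_t\Bigr)_T\Bigr]=1,\qquad T>0
\end{equation}
(see the Appendix). Let $\Gamma\subset\R^4$ be compact and convex with $0\in\Gamma$, and let $\mathcal C$ be the class of progressively measurable $\Gamma$-valued processes. For $\eta=(\eta^{11},\eta^{12},\eta^{21},\eta^{22})$ put
\[
b(\eta,y)=(b_1,b_2)(\eta,y):=(\eta^{11}y+\eta^{21},\ \eta^{12}y+\eta^{22}).
\]
The class $\mathcal Q$ consists of the models $Q^\eta$, $\eta\in\mathcal C$, whose density processes with respect to $Q_0$ are $D^\eta:=\cE(\int_0^\cdot b(\eta_t,Y_t)\,dW_t)$.

Fix an initial capital $x_0>0$. Let $\mathcal A_T$ and $\mathcal A$ denote the self-financing strategies whose wealth is nonnegative on $[0,T]$ and on $[0,\infty)$, respectively. A strategy is labeled by the fraction $\pi$ of wealth held in the stock. Every continuous, linearly bounded $\pi$ is admissible, with wealth
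\[
X^\pi_t=x_0S^0_t\,\cE\Bigl(\int_0^\cdot\sigma\pi_s\bigl(\theta(Y_s)\,ds+dW^1_s\bigr)\Bigr)_t>0 .
\]
The finite-horizon values are
\[
U^Q_T(x_0):=\sup_{\pi\in\mathcal A_T}E_Q[u(X^\pi_T)],\qquad
U_T(x_0):=\sup_{\pi\in\mathcal A_T}\inf_{\eta\in\mathcal C}E_{Q^\eta}[u(X^\pi_T)].
\]
We write $\Lambda(\lambda)$ for the supremum in \eqref{eq:problem} over $\mathcal A$, and $\Lambda_Q(\lambda)$ for the same supremum with $\mathcal Q$ replaced by $\{Q\}$.

The results of \cite{K} also concern a dual functional. Let $\mathcal M$ be the class of progressively measurable processes $\nu$ with $\int_0^T\nu_t^2\,dt<\infty$ a.s.\ for all $T$, and put
\begin{align*}
Z^\nu&:=\cE\Bigl(-\int_0^\cdot\theta(Y_t)\,dW^1_t-\int_0^\cdot\nu_t\,dW^2_t\Bigr),\\
V(\eta,\nu,y_0,T)&:=E\bigl[(Z^\nu_T/S^0_T)^{-\lambda/(1-\lambda)}(D^\eta_T)^{1/(1-\lambda)}\bigr].
\end{align*}
For $\pi\in\mathcal A_T$ the product rule shows that $Z^\nu X^\pi/S^0$ is a nonnegative local martingale, so its expectation is at most $x_0$. H\"older's inequality now yields, for all $\eta\in\mathcal C$ and $\nu\in\mathcal M$,
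\begin{equation}\label{eq:weak}
E_{Q^\eta}[(X^\pi_T)^\lambda]
=E\bigl[(Z^\nu_TX^\pi_T/S^0_T)^\lambda\cdot(Z^\nu_T/S^0_T)^{-\lambda}D^\eta_T\bigr]
\le x_0^\lambda\,V(\eta,\nu,y_0,T)^{1-\lambda}.
\end{equation}

\section{The dynamic programming approach}\label{sec:dp}

Suppressing the arguments of $r,\theta,g$ and $b$, we define for $\pi,y,p\in\R$ and $\eta\in\R^4$
\[
F(\pi,\eta,y,p):=\lambda r+\lambda\sigma\pi(\theta+b_1+\rho_1p)-\tfrac12\lambda(1-\lambda)\sigma^2\pi^2+\bigl(g+(\rho,b)\bigr)p+\tfrac12\|\rho\|^2p^2,
\]
and we put
\[
\cL^{\pi,\eta}\psi:=\psi_t+\tfrac12\|\rho\|^2\psi_{yy}+F(\pi,\eta,y,\psi_y).
\]

\begin{lemma}\label{lem:ito}
Let $\psi\in C^{1,2}([0,T]\times\R)$ satisfy $|\psi_y|\le\mathrm{const}\,(1+|y|)$. Let $\eta\in\mathcal C$, and let $\pi$ be continuous and linearly bounded. Then
\begin{equation}\label{eq:ito}
D^\eta_T(X^\pi_T)^\lambda e^{\psi(T,Y_T)}
=x_0^\lambda\exp\Bigl(\psi(0,y_0)+\int_0^T\cL^{\pi_t,\eta_t}\psi(t,Y_t)\,dt\Bigr)\,\cE\Bigl(\int_0^\cdot\gamma_t\,dW_t\Bigr)_T,
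\end{equation}
where $\gamma_t:=b(\eta_t,Y_t)+(\lambda\sigma\pi_t,0)+\psi_y(t,Y_t)\rho$. The last factor has expectation $1$.
\end{lemma}

\begin{proof}
By It\^o's formula, the logarithm of $D^\eta_t(X^\pi_t)^\lambda e^{\psi(t,Y_t)}$ has martingale part $\int\gamma\,dW$ and drift
\[
-\tfrac12\|b\|^2+\lambda\bigl(r+\sigma\pi\theta-\tfrac12\sigma^2\pi^2\bigr)+\psi_t+g\psi_y+\tfrac12\|\rho\|^2\psi_{yy}
=\cL^{\pi,\eta}\psi-\tfrac12\|\gamma\|^2 .
\]
Since $\gamma$ is linearly bounded, \eqref{eq:benes} applies.
\end{proof}

The function $F$ is a strictly concave parabola in $\pi$, with maximum
\[
H(\eta,y,p):=\lambda r+\frac{\lambda}{2(1-\lambda)}(\theta+b_1+\rho_1p)^2+\bigl(g+(\rho,b)\bigr)p+\tfrac12\|\rho\|^2p^2 .
\]
The next lemma says that the investor can secure $\min_\Gamma H$ without knowing $\eta$.

\begin{lemma}\label{lem:saddle}
Let $\hat\eta$ minimize $H(\cdot,y,p)$ on $\Gamma$, and let
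\[
\hat\pi(y,p):=\frac{\theta(y)+b_1(\hat\eta,y)+\rho_1p}{(1-\lambda)\sigma}
\]
be the maximizer of $F(\cdot,\hat\eta,y,p)$. Then
\begin{equation}\label{eq:saddle}
F(\hat\pi(y,p),\eta,y,p)\ge\min_{\Gamma}H(\cdot,y,p)\qquad\text{for all }\eta\in\Gamma .
\end{equation}
The function $\hat\pi$ does not depend on the choice of $\hat\eta$. It is continuous and has at most linear growth.
\end{lemma}

\begin{proof}
Fix $(y,p)$. The affine function $F(\hat\pi,\cdot)$ lies below the smooth function $H$ on $\R^4$ and touches it at $\hat\eta$. Hence $F(\hat\pi,\eta)=H(\hat\eta)+(\nabla H(\hat\eta),\eta-\hat\eta)$. The last term is nonnegative on the convex set $\Gamma$ by minimality of $\hat\eta$, and this gives \eqref{eq:saddle}.

If $\eta'$ is another minimizer, then \eqref{eq:saddle} shows that $\hat\pi$ is also the unique maximizer of $F(\cdot,\eta')$. So the choice of $\hat\eta$ is irrelevant. Continuity and linear growth follow because $\Gamma$ is compact and limits of minimizers are minimizers.
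\end{proof}

The EBE for a pair $(\tL,\varphi)$ is
\begin{equation}\label{eq:ebe}
\tL=\tfrac12\|\rho\|^2\varphi_{yy}(y)+\min_{\eta\in\Gamma}H(\eta,y,\varphi_y(y)),\qquad y\in\R .
\end{equation}

\begin{remark}
In \cite{K} the EBE is written as
\[
\tL=\tfrac12\|\rho\|^2\Bigl[\varphi_{yy}+\frac{\varphi_y^2}{1-\lambda}\Bigr]+\inf_{\nu\in\R}\inf_{\eta\in\Gamma}\{(1-\lambda)l+\varphi_yh\},
\]
where
\[
(1-\lambda)l=\lambda r+\frac{\lambda[(\theta+b_1)^2+(\nu+b_2)^2]}{2(1-\lambda)},\qquad
h=g+\frac{\rho_1(\lambda\theta+b_1)+\rho_2(\lambda\nu+b_2)}{1-\lambda}.
\]
This is the same equation, with the same minimizers $\eta$, because
\[
\frac{\|\rho\|^2p^2}{2(1-\lambda)}+(1-\lambda)l+ph=H(\eta,y,p)+\frac{\lambda}{2(1-\lambda)}(\nu+b_2+\rho_2p)^2 .
\]
\end{remark}

\section{Verification theorems}\label{sec:ver}

With $\psi=\varphi$, Lemma~\ref{lem:ito} controls the expectation of $(X^\pi_T)^\lambda e^{\varphi(Y_T)}$. The following computation allows us to change the terminal factor.

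\begin{lemma}\label{lem:key}
Let $\varphi\in C^2(\R)$, $c,C,T>0$ and $\alpha\in\R$. Put $B:=\|\rho\|^2+2C$ and
\begin{equation}\label{eq:psi}
\psi(t,y):=\varphi(y)+a(t)y^2,\qquad a(t):=\alpha e^{-c(T-t)},\qquad 0\le t\le T .
\end{equation}
Fix $(t,y)$, and let $P$ be a convex quadratic polynomial with $yP'(\varphi_y(y))\le-cy^2+C$. Then
\[
\Delta:=\bigl[\psi_t+\tfrac12\|\rho\|^2\psi_{yy}+P(\psi_y)\bigr]-\bigl[\tfrac12\|\rho\|^2\varphi_{yy}+P(\varphi_y)\bigr]
\]
satisfies $\Delta\ge Ba(t)$ if $\alpha\le0$, and $\Delta\le Ba(t)$ if $\alpha\ge0$ and $2\alpha P''\le c$.
\end{lemma}

\begin{proof}
Since $a'=ca$ and $\psi_y=\varphi_y+2ay$, Taylor's formula gives
\[
\Delta=a\,\bigl[\|\rho\|^2+cy^2+2yP'(\varphi_y)+2aP''y^2\bigr].
\]
In both cases $2aP''\le c$, so the bracket is at most $B$.
\end{proof}

The accumulated error $\int_0^TB|a(t)|\,dt$ is at most $B|\alpha|/c$, whatever the horizon. We now state the first assumption of \cite{K}.

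\begin{assumption}\label{as:one}
The pair $\tL\in\R_+$, $\varphi\in C^2(\R)$ solves \eqref{eq:ebe} and has the following properties.
\begin{itemize}
\item[(a)] Either $\varphi_y$ is bounded, or $\varphi$ is bounded below and $\varphi_y$ has at most linear growth.
\item[(b)] There are $c,C>0$ such that $y\kappa(\eta,y)\le-cy^2+C$ on $\Gamma\times\R$, where
\[
\kappa(\eta,y):=g(y)+\frac{\lambda\rho_1}{1-\lambda}\bigl(\theta(y)+b_1(\eta,y)\bigr)+(\rho,b(\eta,y))+\Bigl[\frac{\rho_1^2}{1-\lambda}+\rho_2^2\Bigr]\varphi_y(y).
\]
\end{itemize}
\end{assumption}

Let $\eta^*(y)$ be any measurable minimizer in \eqref{eq:ebe}. One example is the minimizer of least norm, which is the pointwise limit of the unique, hence continuous, minimizers of $H+\|\eta\|^2/n$. Define\footnote{The displayed formula for $\pi^*$ in \cite{K}, Section 3, has $\eta^{12,*}$ in place of $\eta^{21,*}$. This is a misprint, since $\pi^*$ is introduced there as the maximizer.}
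\begin{align*}
\nu^*(y)&:=-b_2(\eta^*(y),y)-\rho_2\varphi_y(y),\\
\pi^*(y)&:=\hat\pi(y,\varphi_y(y))=\frac{\theta(y)+b_1(\eta^*(y),y)+\rho_1\varphi_y(y)}{(1-\lambda)\sigma}.
\end{align*}
The same symbols denote the feedback controls $\eta^*(Y_t)$, $\nu^*(Y_t)$ and $\pi^*(Y_t)$. The last two are linearly bounded, and $\pi^*$ is continuous by Lemma~\ref{lem:saddle}. Thus $\eta^*\in\mathcal C$, $\nu^*\in\mathcal M$ and $\pi^*\in\mathcal A$. Differentiating $H$ and $F$ in $p$, we find the link with Lemma~\ref{lem:key}:
\begin{equation}\label{eq:kappa}
\kappa(\eta,y)=H_p(\eta,y,\varphi_y(y)),\qquad
\kappa(\eta^*(y),y)=F_p(\pi^*(y),\eta^*(y),y,\varphi_y(y)).
\end{equation}

\begin{theorem}\label{th:one}
Let Assumption~\ref{as:one} hold, and let $y_0\in\R$. There are constants $k_1,k_2>0$ such that, for all $T>0$ and $x_0>0$, each of the quantities
\begin{equation}\label{eq:four}
\frac{\lambda U_T(x_0)}{x_0^\lambda},\qquad
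\frac{\lambda U_T^{Q^{\eta^*}}(x_0)}{x_0^\lambda},\qquad
\inf_{\nu\in\mathcal M}\inf_{\eta\in\mathcal C}V(\eta,\nu,y_0,T)^{1-\lambda},\qquad
V(\eta^*,\nu^*,y_0,T)^{1-\lambda}
\end{equation}
lies between $k_1e^{\tL T}$ and $k_2e^{\tL T}$. In particular, $\frac1T\ln$ of each of them converges to $\tL$ as $T\uparrow\infty$.
\end{theorem}

The last sentence is Theorem 4.1 of \cite{K}: the primal and the dual value grow at rate $\tL$, the controls $\eta^*,\nu^*$ attain the dual rate, and $Q^{\eta^*}$ is an asymptotic worst-case model.

\begin{proof}
By scaling we may take $x_0=1$. By \eqref{eq:weak}, the first quantity in \eqref{eq:four} is the smallest and the last is the largest. We bound the first from below and the last from above.

(1) By Assumption~\ref{as:one}(a) there is $K>0$ with $\varphi(y)\le K(1+y^2)$. Take $\alpha=-K$ in \eqref{eq:psi}, so that $\psi(T,\cdot)\le K$, and consider the strategy
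\begin{equation}\label{eq:piT}
\pi_t:=\hat\pi\bigl(Y_t,\psi_y(t,Y_t)\bigr),\qquad 0\le t\le T .
\end{equation}
It is continuous and linearly bounded. By \eqref{eq:kappa}, Lemma~\ref{lem:key} applies to $P=H(\eta',y,\cdot)$ for every $\eta'\in\Gamma$. Together with \eqref{eq:saddle} and \eqref{eq:ebe}, it shows that for every $\eta\in\mathcal C$, at the point $(t,Y_t)$,
\[
\cL^{\pi_t,\eta_t}\psi\ge\min_{\eta'\in\Gamma}\bigl\{\psi_t+\tfrac12\|\rho\|^2\psi_{yy}+H(\eta',Y_t,\psi_y)\bigr\}\ge\tL+Ba(t).
\]
Taking expectations in \eqref{eq:ito}, we obtain
\begin{equation}\label{eq:lower}
\inf_{\eta\in\mathcal C}E_{Q^\eta}[(X^\pi_T)^\lambda]\ge k_1e^{\tL T},\qquad k_1:=e^{\varphi(y_0)-K(1+y_0^2+B/c)} .
\end{equation}

(2) Write $D:=D^{\eta^*}$, $X:=X^{\pi^*}$ and $N:=Z^{\nu^*}X/S^0$. We apply Lemma~\ref{lem:ito} to $(\pi^*,\eta^*)$ twice.

First take $\psi=\varphi$. Then $\cL^{\pi^*,\eta^*}\varphi=\tL$, and the definitions of $\pi^*$ and $\nu^*$ give $\gamma=(\sigma\pi^*-\theta,-\nu^*)$. By the product rule, $\cE(\int\gamma\,dW)=N$. Hence
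\begin{equation}\label{eq:N}
D_TX_T^\lambda e^{\varphi(Y_T)}=e^{\varphi(y_0)+\tL T}N_T,
\end{equation}
and therefore
\begin{equation}\label{eq:V}
\begin{split}
V(\eta^*,\nu^*,y_0,T)&=E\bigl[N_T^{-\lambda/(1-\lambda)}(D_TX_T^\lambda)^{1/(1-\lambda)}\bigr]\\
&=e^{(\varphi(y_0)+\tL T)/(1-\lambda)}\,E\bigl[N_Te^{-\varphi(Y_T)/(1-\lambda)}\bigr].
\end{split}
\end{equation}
(This identity also occurs in \cite{K} and in \cite{GR}, Theorem 7.)

Next take $\psi$ from \eqref{eq:psi} with $\alpha=\varepsilon:=c/(2\|\rho\|^2)$. The polynomial $P=F(\pi^*(y),\eta^*(y),y,\cdot)$ has $P''=\|\rho\|^2$, so \eqref{eq:kappa} and Lemma~\ref{lem:key} give $\cL^{\pi^*,\eta^*}\psi\le\tL+Ba(t)$. Taking expectations in \eqref{eq:ito} and inserting \eqref{eq:N}, we get
\[
E\bigl[N_Te^{\varepsilon Y_T^2}\bigr]\le e^{\varepsilon(y_0^2+B/c)} .
\]
In both cases of Assumption~\ref{as:one}(a) we have $-\varphi(y)/(1-\lambda)\le\varepsilon y^2+\mathrm{const}$. The last expectation in \eqref{eq:V} is thus bounded in $T$, and so $V(\eta^*,\nu^*,y_0,T)^{1-\lambda}\le k_2e^{\tL T}$.
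\end{proof}

The strategy \eqref{eq:piT} depends on the horizon. The second assumption of \cite{K} allows us to use $\pi^*$ in its place.

\begin{assumption}\label{as:two}
There are $c,C>0$ such that $y\widetilde\kappa(\eta,y)\le-cy^2+C$ on $\Gamma\times\R$, where
\[
\widetilde\kappa(\eta,y):=g(y)+\frac{\lambda\rho_1}{1-\lambda}\bigl(\theta(y)+b_1(\eta^*(y),y)\bigr)+(\rho,b(\eta,y))+\Bigl[\frac{\rho_1^2}{1-\lambda}+\rho_2^2\Bigr]\varphi_y(y).
\]
\end{assumption}

\begin{theorem}[\cite{K}, Theorem 4.2]\label{th:two}
Let Assumptions~\ref{as:one} and~\ref{as:two} hold. Then:
\begin{itemize}
\item[(i)] $\displaystyle\Lambda(\lambda)=\tL=\lim_{T\uparrow\infty}\frac1T\ln U_T(x_0)=\lim_{T\uparrow\infty}\frac1T\ln U_T^{Q^{\eta^*}}(x_0)$.
\item[(ii)] $\Lambda_{Q^{\eta^*}}(\lambda)=\Lambda(\lambda)$.
\item[(iii)] The strategy $\pi^*\in\mathcal A$ and the model $Q^{\eta^*}$ form a saddle point for \eqref{eq:problem}, and
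\[
\Lambda(\lambda)=\lim_{T\uparrow\infty}\frac1T\ln\inf_{\eta\in\mathcal C}E_{Q^\eta}[(X_T^{\pi^*})^\lambda]
=\lim_{T\uparrow\infty}\frac1T\ln E_{Q^{\eta^*}}[(X_T^{\pi^*})^\lambda].
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may take $x_0=1$ and use the same $c,C$ in both assumptions. Let $\psi$ be as in part (1) of the previous proof. For $\eta\in\Gamma$ put $P=F(\pi^*(y),\eta,y,\cdot)$. Then $P'(\varphi_y(y))=\widetilde\kappa(\eta,y)$, while \eqref{eq:saddle} and \eqref{eq:ebe} give $\frac12\|\rho\|^2\varphi_{yy}+P(\varphi_y)\ge\tL$. By Lemma~\ref{lem:key} we have $\cL^{\pi^*,\eta}\psi\ge\tL+Ba(t)$, so \eqref{eq:lower} holds for $\pi^*$. In view of Theorem~\ref{th:one},
\[
k_1e^{\tL T}\le\inf_{\eta\in\mathcal C}E_{Q^\eta}[(X_T^{\pi^*})^\lambda]\le E_{Q^{\eta^*}}[(X_T^{\pi^*})^\lambda]\le\sup_{\pi\in\mathcal A_T}E_{Q^{\eta^*}}[(X_T^{\pi})^\lambda]\le k_2e^{\tL T}.
\]
Since $\pi^*\in\mathcal A\subset\mathcal A_T$, this gives $\tL\le\Lambda(\lambda)\le\Lambda_{Q^{\eta^*}}(\lambda)\le\tL$ and the limits in (iii). The limits in (i) are contained in Theorem~\ref{th:one}.
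\end{proof}

\begin{remark}\label{rem:drop}
Statements (i) and (ii) hold without Assumption~\ref{as:two}. Let $d(t)$ be the distance from $t$ to $\{0,1,4,9,\dots\}$, and use $a(t):=-Ke^{-cd(t)}$, $t\ge0$, in \eqref{eq:psi} and \eqref{eq:piT}. This defines a single strategy $\pi\in\mathcal A$. The function $a$ is continuous and piecewise $C^1$, so \eqref{eq:ito} remains valid. Since $a'\ge ca$, we still have $\Delta\ge Ba(t)$. Moreover, $a(n^2)=-K$ and $\int_0^{n^2}|a|\,dt\le2Kn/c$. Part (1) of the proof of Theorem~\ref{th:one} thus yields
\[
\ln\inf_{\eta\in\mathcal C}E_{Q^\eta}[(X^\pi_{n^2})^\lambda]\ge\tL n^2-O(n).
\]
Hence $\Lambda(\lambda)\ge\tL$, and Theorem~\ref{th:one} gives $\Lambda(\lambda)\le\Lambda_{Q^{\eta^*}}(\lambda)\le\tL$.
\end{remark}

\section{An explicit example}\label{sec:ex}

One might hope to obtain the lower bound in Theorem~\ref{th:one} from the stationary strategy $\pi^*$. The following example shows that this is impossible, and that Assumption~\ref{as:two} cannot be omitted from Theorem~\ref{th:two}(iii).

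Let $\lambda=\frac12$, $\sigma=1$ and $\rho=(1,1)$, let $r>0$ be constant, and take
\[
\theta(y)=5y,\qquad g(y)=-19y,\qquad \Gamma=\{\eta(s):=(-2s,14s,0,0)\mid 0\le s\le1\}.
\]
For $\varphi(y)=y^2/2$ we compute
\[
H(\eta(s),y,\varphi_y(y))=\frac r2+2s^2y^2,\qquad \kappa(\eta(s),y)=(10s-11)y .
\]
Thus Assumption~\ref{as:one} holds with $\tL=1+r/2$, $\eta^*\equiv0$ and $\pi^*(y)=12y$. By Theorem~\ref{th:one} and Remark~\ref{rem:drop}, the optimal robust rate is $1+r/2$.

Assumption~\ref{as:two} fails, since $\widetilde\kappa(\eta(1),y)=y$. Furthermore,
\[
F(12y,\eta(1),y,0)=\frac r2+18y^2-18y^2=\frac r2 .
\]
Lemma~\ref{lem:ito} with $\psi=0$ therefore gives $E_{Q^{\eta(1)}}[(X_T^{\pi^*})^{1/2}]=x_0^{1/2}e^{rT/2}$. The robust rate of $\pi^*$ is at most $r/2$, so $\pi^*$ is not optimal.

\section*{Appendix}

Identity \eqref{eq:benes} is a case of the criterion of Bene\v s \cite{B}. For completeness we include the standard argument.

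\begin{proof}[Proof of \eqref{eq:benes}]
Let $R:=\cE(\int\gamma\,dW)$ and $\tau_n:=\inf\{t\ge0\mid|Y_t|\ge n\}$. The drift of $R(1+Y^2)$ is
\[
R\bigl[2Y\bigl(g(Y)+(\rho,\gamma)\bigr)+\|\rho\|^2\bigr]\le kR(1+Y^2)
\]
for some constant $k>0$. Hence $e^{-kt}R_t(1+Y_t^2)$ is a nonnegative supermartingale, and
\[
E[R_{\tau_n};\tau_n\le T]\le e^{kT}\frac{1+y_0^2}{1+n^2}.
\]
Since $\gamma$ is bounded before $\tau_n$, we have $E[R_{T\wedge\tau_n}]=1$. It follows that
\[
1\ge E[R_T]\ge1-E[R_{\tau_n};\tau_n\le T]\longrightarrow1\qquad\text{as }n\uparrow\infty.\qedhere
\]
\end{proof}

\end{document}
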